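\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=2cm,a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vN}{vN}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\Mat}{\mathrm{M}_n(\mathbb C)}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\VV}{\mathcal V}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[The free Shepp property]{The Free Shepp Property:\\ Arbitrary Coefficients and a Converse}
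\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ejsmont, Hasebe and H\k{e}\'cka-J\k{e}draszczyk proved that orthonormal unitary matrices give rise to freely independent self-normalized squares of quadratic forms in a semicircular family. We drop unitarity and find all families of complex matrices for which this freeness holds. We also prove a converse. For the Pauli basis, and for the Weyl-Heisenberg basis in every dimension, freeness of the squares forces the underlying free variables to be semicircular, with no assumption of identical distribution, centering or symmetry. For symmetric variables every orthonormal unitary basis will do. The proofs locate the poles of mixed moments of resolvents.
\end{abstract}
\maketitle

\section{Introduction}

Many classical laws are characterized by the independence of suitable statistics, and several such theorems survive in free probability. The free version of the Kac-Bernstein theorem, due to Nica \cite{Nica}, characterizes the semicircle law by the freeness of a sum and a difference. The free version of Lukacs' theorem \cite{Lukacs} characterizes the Marchenko-Pastur law \cite{BB,Szp}; multivariate forms of its direct part appear in \cite{ADNS,EHH}. For characterizations involving quadratic forms see \cite{CGL,EL,HNY}.

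Shepp \cite{Shepp} observed that the map $(x,y)\mapsto(2xy,\,x^2-y^2)/\sqrt{x^2+y^2}$ preserves the standard Gaussian measure of the plane. Ejsmont, Hasebe and H\k{e}\'cka-J\k{e}draszczyk \cite[Theorem 1.1]{EHH} recently found a free counterpart for the squares of these two statistics. It is the ``if'' part of the next theorem. We show that their property is a characterization.

\begin{theorem}\label{thm:pauli}
Let $S,T$ be free, non-scalar, self-adjoint elements of a tracial $W^*$-probability space $(\A,\varphi)$ such that $F:=S^2+T^2$ is injective. Then
\[
F,\qquad F^{-\frac12}(ST+TS)^2F^{-\frac12},\qquad F^{-\frac12}(S^2-T^2)^2F^{-\frac12},\qquad F^{-\frac12}\bigl(i(TS-ST)\bigr)^2F^{-\frac12}
\]
are free if and only if $S$ and $T$ are centered semicircular elements with the same variance.
\end{theorem}

\begin{remark}
The commutator, which is invisible classically, cannot be left out. If $S^2=T^2=1$, two of the first three elements are scalars, so these three are free.
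\end{remark}

For the general statements, let $X_1,\dots,X_n\in\A$, $n\ge2$, be free and self-adjoint, and suppose that $F:=\sum_iX_i^2$ is injective. For $A=[a_{ij}]\in\Mat$ put
\[
Q(A):=\sum_{i,j=1}^na_{ij}X_iX_j,\qquad M(A):=F^{-\frac12}Q(A)Q(A)^*F^{-\frac12}.
\]
Since $X_i^2\le F$, the element $M(A)$ is bounded, and $M(I_n)=F$. We write $\Tr$ for the trace and $\tr=\frac1n\Tr$, and give $\Mat$ the inner product $\tr(A^*B)$.

The main theorem of \cite[Theorem 1.3]{EHH} assumes that the $X_i$ are standard semicircular and that $U_0=I_n,U_1,\dots,U_m$ are unitary. It says that the $U_k$ are orthonormal if and only if $M(U_0),\dots,M(U_m)$ are free and the last $m$ of them are standard Marchenko-Pastur, and also if and only if these last $m$ are uncorrelated with mean one. We address both assumptions. Our main theorem removes unitarity, and it does not prescribe the marginal laws.

\begin{theorem}\label{thm:main}
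Let $X_1,\dots,X_n$ be free standard semicircular elements. Let $A_0=I_n$, let $A_1,\dots,A_m\in\Mat$ be arbitrary, and set $M_k=M(A_k)$, $H_k=A_kA_k^*$ and $H=H_1+\dots+H_m$. The following are equivalent.
\begin{enumerate}[\rm(1)]
\item $M_0,M_1,\dots,M_m$ are free.
\item At most one of $H_1,\dots,H_m$ is non-scalar, and
\[
\tr(A_i^*H^rA_j)=0,\qquad 0\le i\ne j\le m,\quad 0\le r\le n-1.
\]
\end{enumerate}
In this case, for $k\ge1$ with $A_k\neq0$, the $S$-transform of $M_k$ is $S_{H_k}(z/n)/(1+z)$.
\end{theorem}

In particular, unitarity turns from a hypothesis into a conclusion.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main}, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $A_0,\dots,A_m$ are unitary and orthonormal.
\item $M_0,\dots,M_m$ are free, and $M_1,\dots,M_m$ are standard Marchenko-Pastur.
\item $\varphi(M_k)=1$ and $\Cov(M_j,M_k)=\delta_{jk}$ for $0\le j\le m$ and $1\le k\le m$.
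\end{enumerate}
\end{corollary}

The semicircular assumption, by contrast, is forced by the conclusion.

\begin{theorem}\label{thm:converse}
Let $X_1,\dots,X_n$ be free, non-scalar and self-adjoint, with $F$ injective. Let $U_0=I_n,U_1,\dots,U_{n^2-1}$ be an orthonormal basis of $\Mat$ consisting of unitaries. Assume one of the following:
\begin{enumerate}[\rm(a)]
\item $n$ of the matrices $U_k$ are diagonal;
\item every $X_i$ has a symmetric distribution.
\end{enumerate}
Then $M(U_0),\dots,M(U_{n^2-1})$ are free if and only if the $X_i$ are centered semicircular elements with a common variance.
\end{theorem}

\begin{remark}
Condition (a) holds for both bases considered in \cite{EHH}, the Pauli and the Weyl-Heisenberg matrices. The Pauli case is Theorem \ref{thm:pauli}. We have not settled whether Theorem \ref{thm:converse} remains true when (a) and (b) both fail.
\end{remark}

Section \ref{sec:basics} fixes notation and recalls the tools we need. Theorem \ref{thm:main} and Corollary \ref{cor} are proved in Section \ref{sec:main}. Section \ref{sec:lukacs} contains a Lukacs-type characterization of the Marchenko-Pastur law, from which Theorem \ref{thm:converse} is deduced in Section \ref{sec:converse}.

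\section{Basics of free probability}\label{sec:basics}

Our general reference is \cite{NS}. The state $\varphi$ is always faithful, normal and tracial. We write $\mathring a=a-\varphi(a)$ and $\|a\|_2^2=\varphi(aa^*)$, and $\vN(a)$ is the unital von Neumann algebra generated by $a$. Free cumulants are denoted by $\kappa_r$, and $R_a(w)=\sum_{r\ge1}\kappa_r(a)w^{r-1}$. The Marchenko-Pastur law $\MP(\lambda,\alpha)$ has $R$-transform $\lambda\alpha/(1-\alpha w)$ and $S$-transform $1/(\alpha(\lambda+z))$. It has an atom at $0$ exactly when $\lambda<1$. The standard one is $\MP(1,1)$.

Let $\A_1,\A_2,\dots$ be free subalgebras. A \emph{reduced word} is a nonempty product of centered elements of these algebras, its letters, in which neighbors come from different algebras. For reduced words, $\varphi(a_1\cdots a_kb_l\cdots b_1)=\delta_{kl}\prod_j\varphi(a_jb_j)$. Hence, if $W,W'$ are sums of reduced words that neither begin nor end in $\A_1$, then
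\begin{equation}\label{eq:coarse}
\varphi(gW)=0,\qquad \varphi(gWhW')=\varphi(g)\varphi(h)\varphi(WW'),\qquad g,h\in\A_1.
\end{equation}
When freeness is verified by induction on the length of an alternating centered product, traciality allows one to assume that the product is \emph{cyclically alternating}, that is, its first and last factors also come from different algebras.

For $T\in\A$ of small norm there is a unique scalar $\zeta(T)$ near $1$, holomorphic in $T$, such that
\[
e(T):=(\zeta(T)-T)^{-1}\quad\text{satisfies}\quad\varphi(e(T))=1.
\]
One has $\zeta(wa)=1+wR_a(w)$. The following expansion underlies Haagerup's approach to the $R$-transform \cite{Haa}.

\begin{lemma}\label{lem:sum}
Let $T_i,T_i'$ be small elements of free von Neumann subalgebras $\A_i$, $1\le i\le n$. Put $e_i=e(T_i)$, $e=e(\sum T_i)$, and define $e_i',e'$ likewise. Then $\zeta(\sum T_i)-1=\sum(\zeta(T_i)-1)$, and
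\begin{equation}\label{eq:sum}
e=1+\sum_{k\ge1}\ \sum_{i_1\ne i_2\ne\cdots\ne i_k}\mathring e_{i_1}\cdots\mathring e_{i_k},
\qquad
\frac1{\varphi(ee')}-1=\sum_i\Bigl(\frac1{\varphi(e_ie_i')}-1\Bigr).
\end{equation}
In particular, $\varphi(ea)=\varphi(e_ia)$ for $a\in\A_i$.
\end{lemma}

\begin{proof}
Grouping equal neighbors in the geometric series shows that $(1-\sum b_i)^{-1}$ equals $1$ plus the sum of all alternating products of the elements $b_i(1-b_i)^{-1}$. For $b_i=1-e_i^{-1}$ this is the series in \eqref{eq:sum}. It has trace one, which identifies it with $e$ and gives the formula for $\zeta$. Consequently $\varphi(ee')$ equals $1$ plus the sum of all alternating products of the numbers $\varphi(e_ie_i')-1$. Now use the same identity with $b_i=1-1/\varphi(e_ie_i')$.
\end{proof}

\begin{lemma}[{\cite[Applications 1.11 and 1.13]{NS96}}]\label{lem:compression}
Let $p$ be a nonzero projection in a unital $*$-subalgebra $\mathcal B$ that is free from $\{N_1,\dots,N_m\}$. In $(p\A p,\varphi/\varphi(p))$, the algebra $p\mathcal Bp$ is free from $\{pN_1p,\dots,pN_mp\}$, and the free cumulants of the latter family are $\varphi(p)^{r-1}\kappa_r(N_{i_1},\dots,N_{i_r})$.
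\end{lemma}

\section{Proof of the main theorem}\label{sec:main}

\subsection{Leaving the corner algebra}
We start from the operator model of \cite{EHH}. Let $(\mathcal C,\tau)$ be the free product of $(\Mat,\tr)$ and $\vN(Z)$, where $Z\sim\MP(1/n,n)$. The support projection $p$ of $Z$ has trace $1/n$. By \cite[Proposition 3.2]{EHH}, for standard semicircular $X_i$ the family $(Q(A))_A$ has the same joint distribution as $(Z^{1/2}AZ^{1/2})_A$ in $(p\mathcal Cp,n\tau)$. Since $F\sim\MP(n,1)$ is invertible, functional calculus gives
\begin{equation}\label{eq:model}
(M_0,\dots,M_m)\overset{d}{=}(pN_0p,\dots,pN_mp),\qquad N_k:=A_kZA_k^*.
\end{equation}
Here $N_0=pN_0p=Z$. In general $p$ is not free from the $N_k$, so one direction of the next lemma needs an argument.

\begin{lemma}\label{lem:corner}
The elements $pN_0p,\dots,pN_mp$ are free in $p\mathcal Cp$ if and only if $N_0,\dots,N_m$ are free in $\mathcal C$.
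\end{lemma}

\begin{proof}
The ``if'' part follows from Lemma \ref{lem:compression}. Assume freeness in the corner. Let $\LL^\circ$ be the span of the reduced words whose first and last letters are matrices, and let $\LL=\mathbb C1+\LL^\circ$. It suffices to show that the algebra generated by $N_1,\dots,N_m$ lies in $\LL$. It is then free from $\vN(Z)$, and Lemma \ref{lem:compression} shows that the mixed cumulants of $N_1,\dots,N_m$ vanish.

Consider monomials in $p,N_1,\dots,N_m$, where $p$ has degree $0$ and each $N_k$ has degree $1$. Call a monomial \emph{pure} if $p$ does not occur in it. We prove by induction on $r$ that pure monomials of degree $r$ lie in $\LL$, and that $pTp\in p\LL p$ for every monomial $T$ of degree $r$. The case $r=0$ is trivial.

If $P_1,\dots,P_s$ are pure, with positive degrees adding up to $r$, then
\begin{equation}\label{eq:insert}
pP_1pP_2\cdots pP_sp\in n^{1-s}\,pP_1P_2\cdots P_sp+p\LL p.
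\end{equation}
To see this, write each inner $p$ as $\frac1n+\mathring p$. Apart from the displayed term, we get multiples of $pP_1'\mathring p\cdots\mathring pP_t'p$ with $t\ge2$, where the $P_j'$ are pure of degree less than $r$ and so lie in $\LL$. Centering all the $P_j'$ produces an element of $p\LL^\circ p$, and the error involves only monomials of degree less than $r$. This proves \eqref{eq:insert}.

It remains to show that a pure monomial $P=N_{i_1}\cdots N_{i_r}$ lies in $\LL$. By \eqref{eq:insert}, there is $P'\in n^{1-r}P+\LL$ with $pP'p=pN_{i_1}p\cdots pN_{i_r}p$. Thus $pP'p$ is $*$-free from $Z$ in the corner. Since $P$ is a polynomial in $Z$ and matrices, we have a finite expansion
\[
P'=f(Z)+\sum_{a,b\ge0}Z^aW_{ab}Z^b,\qquad W_{ab}\in\LL^\circ,
\]
with $f$ a polynomial. Let $\nu$ be the law of $Z$, and let $J$ be the interval supporting its continuous part. By \eqref{eq:coarse}, the conditional expectation of $pP'p$ onto $\vN(Z)$ is $pf(Z)$. Freeness makes $f$ constant on $J$, hence constant. Put $W(s,t)=\sum s^at^bW_{ab}$. For bounded functions $g,h$ supported in $J$, \eqref{eq:coarse} gives
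\[
\tau\bigl(g(Z)(P'-f)h(Z)(P'-f)^*\bigr)=\iint g(s)h(t)\,\|W(s,t)\|_2^2\,d\nu(s)\,d\nu(t).
\]
By freeness in the corner, the left side is a fixed multiple of $\tau(g(Z))\tau(h(Z))$. So the polynomial $\|W(s,t)\|_2^2$ is constant on $J^2$, and therefore on $\mathbb R^2$. A bounded vector-valued polynomial is constant. Hence $P'=f+W_{00}\in\LL$, and $P\in\LL$.
\end{proof}

\subsection{A resolvent expansion}
The factorization used below is the one from Haagerup's treatment of the $S$-transform \cite{Haa}.

\begin{lemma}\label{lem:resolvent}
Let $0\ne A\in\Mat$, let $w\ne0$ be small and real, and put $r=(1-wA^*A)^{-1}$ and $t=w/(1+\Tr(r-1))$. Then
\[
(1-tAZA^*)^{-1}=(1-wAA^*)^{-1}+w\,Ar\,\Sigma\,rA^*,
\]
where $\Sigma$ is a norm convergent sum of reduced words beginning and ending in $\vN(Z)$. If $r',\Sigma'$ correspond to a second pair $(A',w')$, then
\[
\tau(\Sigma\Sigma')=\frac{n}{1-\Tr\bigl((r-1)(r'-1)\bigr)}.
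\]
\end{lemma}

\begin{proof}
Set $K=A^*A$, $\eta=\tr(r-1)$, $\varrho=1+\eta$ and $g=\eta/(1+n\eta)$. Then $gR_Z(g)=\eta$, so $e:=e(gZ)=(\varrho-gZ)^{-1}$. The elements $a=(e-1)/\eta$ and $b=r-\varrho$ are centered. As $w\to0$, $a$ stays bounded and $b\to0$. Define $\Sigma=a(1-ba)^{-1}=a+aba+\cdots$.

From $(1-wK)b=\varrho wK-\eta$ and $a(\varrho-gZ)=gZ/\eta-1$ we obtain
\[
(1-wK)(1-ba)(\varrho-gZ)=1-tKZ.
\]
Since $tZe=w(1+\varrho a)$, it follows that
\[
tZ(1-tKZ)^{-1}=w(1+\varrho a)(1-ba)^{-1}r=wr+wr\Sigma r.
\]
Multiplying by $A$ on the left and by $A^*$ on the right, and adding $1$, gives the first formula.

Taking the trace in $g'e'-ge=(g'\varrho-g\varrho')ee'$ yields $\tau(ee')=1/(1-n\eta\eta')$, by continuity also when $\eta=\eta'$. Thus $\tau(aa')=n/(1-n\eta\eta')$, while $\tr(bb')=\tr((r-1)(r'-1))-\eta\eta'$. Substitute these values in $\tau(\Sigma\Sigma')=\tau(aa')/(1-\tau(aa')\tr(bb'))$.
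\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Zero matrices affect neither condition, so we discard them. By \eqref{eq:model} and Lemma \ref{lem:corner}, condition (1) says that $N_0,\dots,N_m$ are free.

Given indices $i_0,i_1,\ldots\in\{0,\dots,m\}$ and small real $w_0,w_1,\dots$, let $r_j,t_j,\Sigma_j$ correspond to $(A_{i_j},w_j)$ as in Lemma \ref{lem:resolvent}. Put $B_j=A_{i_j}r_j$, and let $h_j$ be the centered part of $(1-w_jH_{i_j})^{-1}$. The centered part of $(1-t_jN_{i_j})^{-1}$ is
\begin{equation}\label{eq:G}
G_j=h_j+w_jB_j\Sigma_jB_j^*.
\end{equation}
A \emph{link of length $d\ge1$} is a rational function of $w_0,\dots,w_d$ of the form
\[
\tr(B_0^*h_1\cdots h_{d-1}B_d),\qquad i_0\ne i_1\ne\cdots\ne i_d.
\]

\step{Condition (2) holds if and only if all links vanish.}
Suppose that all links vanish. Let $i_0,\dots,i_{d-1}$ be cyclically alternating. The link with $i_d=i_0$ and $w_d=0$ gives
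\[
\tr\bigl(H_{i_0}(1-w_0H_{i_0})^{-1}h_1\cdots h_{d-1}\bigr)=0.
\]
So $\tr(h_0h_1\cdots h_{d-1})$ is a multiple of $\tr(h_1\cdots h_{d-1})$. By induction on $d$, the matrices $H_k$ are free. Two free non-scalar self-adjoint elements generate an infinite-dimensional algebra, so at most one of these matrices, say $H_l$, is non-scalar. Since $B_j=(1-w_jH_{i_j})^{-1}A_{i_j}$, the links with indices $(i,j)$ and $(i,l,j)$ now give the trace conditions in (2).

Conversely, under (2) we have $h_j=0$ unless $i_j=l$. Only links with indices $(i,j)$ or $(i,l,j)$ remain. For $i\ne j$ they vanish by the trace conditions and the Cayley-Hamilton theorem. For indices $(i,l,i)$ they vanish because $B_2B_0^*$ is scalar and $h_1$ is centered.

\step{Proof of $(2)\Rightarrow(1)$.}
Let $i_0,\dots,i_{L-1}$ be cyclically alternating, and expand $\tau(G_0\cdots G_{L-1})$ by \eqref{eq:G}. One term is $\tr(h_0\cdots h_{L-1})$. The others are multiples of
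\begin{equation}\label{eq:term}
\tau(\Sigma_{j_1}C_1\Sigma_{j_2}C_2\cdots\Sigma_{j_q}C_q),\qquad q\ge1,
\end{equation}
where the $C_a$ are matrices whose traces are links of total length $L$. If at most one $C_a$ has nonzero trace, then \eqref{eq:term} vanishes. Indeed, we may rotate that matrix to the end and split off its trace, which leaves only reduced words.

Under (2) all links vanish and the $H_k$ are free, so $\tau(G_0\cdots G_{L-1})=0$. Taylor expansion in the $t_j$ shows that the $N_k$ are free.

\step{Proof of $(1)\Rightarrow(2)$.}
Suppose that the $N_k$ are free but some link is not identically zero. Choose one of minimal length $d$, with indices $i_0,\dots,i_d$. Extend these to a cyclically alternating sequence indexed modulo $2d$ by $i_{2d-j}=i_j$, and put $\ell_j=\tr(B_j^*h_{j+1}\cdots h_{j+d-1}B_{j+d})$.

For $L=2d$, a nonzero term \eqref{eq:term} contains two links of length at least $d$, hence exactly two links, both of length $d$. By \eqref{eq:coarse} and Lemma \ref{lem:resolvent}, we get the identity of rational functions
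\begin{equation}\label{eq:rational}
0=\tr(h_0\cdots h_{2d-1})+\sum_{j=0}^{d-1}\frac{n\,w_jw_{j+d}\,\ell_j\ell_{j+d}}{1-\Tr\bigl((r_j-1)(r_{j+d}-1)\bigr)}.
\end{equation}
Fix small real $w_j=w_{2d-j}$ for $0<j<d$, and then a small $w_d>0$, so that $\ell_0$ is a nonzero function of $w_0$. For real $w_0$ we have $\ell_d=\overline{\ell_0}$.

Let $\lambda_a$ be the distinct positive eigenvalues of $A_{i_0}^*A_{i_0}$, with spectral projections $E_a$. In the variable $x=1/w_0$,
\[
\Tr\bigl((r_0-1)(r_d-1)\bigr)=\sum_a\frac{\lambda_a\pi_a}{x-\lambda_a},\qquad w_0\ell_0=\sum_a\frac{c_a}{x-\lambda_a},
\]
where $\pi_a=\Tr(E_a(r_d-1))\ge0$ and $c_a=\tr(A_{i_0}^*h_1\cdots h_{d-1}B_dE_a)$. We have $\pi_a=0$ exactly when $A_{i_d}E_a=0$, and then $c_a=0$. Let $q$ be the number of indices $a$ with $\pi_a>0$. Then $q\ge1$, and $w_0\ell_0$ has at most $q-1$ zeros in $x$.

On the other hand, the equation $\sum_a\lambda_a\pi_a/(x-\lambda_a)=1$ has $q$ distinct positive roots, one to the right of each pole. They approach the poles as $w_d\to0$, so for small $w_d$ none of them is an eigenvalue. At such a root, every term of \eqref{eq:rational} other than the one with $j=0$ is regular, because it depends on $w_0$ only through $h_0$. Hence $|\ell_0|^2=0$ at all $q$ roots, a contradiction.

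\step{The marginal laws.}
Under (1), $p$ is free from $N_k$ for $k\ge1$, so Lemma \ref{lem:compression} gives $\kappa_r(M_k)=n^{1-r}\kappa_r(N_k)$. This means that $S_{M_k}(z)=S_{N_k}(z/n)$. Finally, $S_{N_k}(z)=S_{H_k}(z)S_Z(z)=S_{H_k}(z)/(1+nz)$. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Theorem \ref{thm:main} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Assume (iii). Write $N_k=H_k+A_k\mathring ZA_k^*$, and note that $\tau(\mathring Z^2)=n$ and $\tau(p\mathring Z)=1-1/n$. By \eqref{eq:model} and \eqref{eq:coarse},
\[
\varphi(M_k)=\tr H_k+(n-1)|\tr A_k|^2,\qquad \Cov(M_0,M_k)=n|\tr A_k|^2.
\]
So for $k\ge1$ we have $\tr A_k=0$ and $\tr H_k=1$. Then $\mathring N_k\in\LL^\circ$, and \eqref{eq:coarse} gives
\begin{equation}\label{eq:cov}
\Cov(M_j,M_k)=\tfrac1n\tau(\mathring N_j\mathring N_k)=|\tr(A_j^*A_k)|^2+\tfrac1n\Cov(H_j,H_k),\qquad j,k\ge1.
\end{equation}
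The case $j=k$ yields $H_k=I_n$. The case $j\ne k$ then yields orthogonality.
\end{proof}

\begin{example}
Let $V$ be the cyclic shift matrix and $\Lambda$ any diagonal matrix. The family $I_n,\Lambda V,V^2,\dots,V^{n-1}$ satisfies (2), so the exceptional matrix may have arbitrary singular values.

Without unitarity, uncorrelatedness no longer implies freeness. Take $n=2$,
\[
A_1=\begin{pmatrix}0&\sqrt2\\0&0\end{pmatrix},\qquad A_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The formulas above show that $M_1,M_2$ have mean one and that $M_0,M_1,M_2$ are pairwise uncorrelated. They are not free, since $\tr(HA_2)\ne0$.
\end{example}

\section{A Lukacs-type characterization}\label{sec:lukacs}

For $\delta=0$, the element $D$ in the next theorem is a multiple of the sample variance of $Y_1,\dots,Y_n$ divided by their sample mean. For identically distributed variables, the conclusion then follows from a regression argument as in \cite{BB}. The work lies in proving that the distributions coincide.

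\begin{theorem}\label{thm:lukacs}
Let $X_1,\dots,X_n$ be free and self-adjoint, $Y_i=X_i^2$ and $F=\sum Y_i$. Let $\delta\in\{0,1\}$, and if $\delta=1$ assume that the $X_i$ are symmetric. Suppose that
\begin{equation}\label{eq:D}
n\sum_iY_i^2+\delta n\sum_{i\ne j}X_iY_jX_i-F^2=F^{\frac12}DF^{\frac12},
\end{equation}
where $D$ is self-adjoint and free from $F$. If at least two of the $Y_i$ are non-scalar, then all $Y_i$ have the same Marchenko-Pastur distribution.
\end{theorem}

We need the following consequence of subordination \cite{Biane}.

\begin{lemma}\label{lem:two}
Let $Y\ge0$ and $D=D^*$ be free. For small $w\ne0$ and sufficiently small $x,y$, put $e=e(wY)$ and $e'=e(T)$, where $T=xY+y(Y^2+Y^{1/2}DY^{1/2})$. Let
\[
\omega=\tfrac1w+R_Y(w),\qquad \zeta=\zeta(T),\qquad a=\varphi(Ye'),\qquad b=R_D(ya).
\]
Then
\[
\frac1{\varphi(ee')}=w\omega-w\,\frac{(w-ya)\omega-\zeta}{w-x-y(\omega+a+b)}.
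\]
\end{lemma}

\begin{proof}
Let $E$ be the conditional expectation onto $\vN(Y)$, and let $B=\zeta-xY-yY^2$. Expand $e'$ in powers of $D$, and sort the moment-cumulant formula by the block containing the first $D$. This gives
\[
E[e']=B^{-1}+\sum_{r\ge1}\kappa_r(D)y^ra^{r-1}B^{-1}YE[e'].
\]
Hence $E[e']=q(Y)^{-1}$, where $q(s)=\zeta-(x+yb)s-ys^2$. Now $e=w^{-1}(\omega-Y)^{-1}$ and $q(\omega)=q(Y)-(\omega-Y)(x+yb+y\omega+yY)$. Multiplying by $we\,q(Y)^{-1}$ and taking the trace gives
\[
wq(\omega)\varphi(ee')=w-x-y(\omega+a+b),
\]
which rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lukacs}]
Write $R_i=R_{Y_i}$, $\mu_i=\varphi(Y_i)$, $v_i=\Var(Y_i)$, $R=\sum R_i$, $\mu=\sum\mu_i$ and $c=\varphi(D)$.

\step{Step 1: two identities.}
To compute joint moments of the $X_i$ when $\delta=1$, we may realize $X_i$ as $\varepsilon_iY_i^{1/2}$, where $\varepsilon_i$ is a symmetric sign classically independent of $Y_i$, and the pairs $(\varepsilon_i,Y_i)$ are free. Put $D_i=\varepsilon_i(F-Y_i)\varepsilon_i$. Then $Y_1,\dots,Y_n,D_1,\dots,D_n$ are free. Indeed, for centered $f(Y_i)$ the elements $\varepsilon_i$, $\varepsilon_if(Y_i)$ and $\varepsilon_if(Y_i)\varepsilon_i$ are centered, so every alternating centered product is a sum of reduced words. When $\delta=0$, put $D_i=0$.

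In both cases $c_i:=\varphi(D_i)=\delta(\mu-\mu_i)$, and \eqref{eq:D} reads
\begin{equation}\label{eq:split}
\sum_i\bigl(Y_i^2+Y_i^{\frac12}D_iY_i^{\frac12}\bigr)=\tfrac1n\bigl(F^2+F^{\frac12}DF^{\frac12}\bigr).
\end{equation}
For any $Y$ we have $\varphi(e(wY)Y)=R_Y$ and $\varphi(e(wY)Y^2)=R_Y^2+(R_Y-\varphi(Y))/w$. Multiply \eqref{eq:split} by $e(wF)$ and take the trace. By Lemma \ref{lem:sum},
\begin{equation}\label{eq:first}
(n-1)\frac{R-\mu}{w}+n\sum_iR_i^2-R^2+n\sum_ic_iR_i=cR.
\end{equation}
Let $c'=c-\sum c_i$. At $w=0$, \eqref{eq:first} gives
\[
c'\mu=(n-1)\sum v_i+(1-\delta)\Bigl(n\sum\mu_i^2-\mu^2\Bigr)>0.
\]
If all $R_i$ are equal, \eqref{eq:first} becomes $R=\mu/(1-c'w/(n-1))$, and we are done. So it suffices to prove that the $R_i$ are equal.

Apply Lemma \ref{lem:two} to each pair $(Y_i,D_i)$, and to $(F,D)$ with $y/n$ in place of $y$. Denote the resulting quantities by $\omega_i,\zeta_i,a_i,b_i$ and by $z,\zeta,a,b$. By \eqref{eq:split} and Lemma \ref{lem:sum}, we have $z=\sum\omega_i-(n-1)/w$, $a=\sum a_i$, and
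\begin{equation}\label{eq:star}
\sum_i\frac{(w-ya_i)\omega_i-\zeta_i}{w-x-y(\omega_i+a_i+b_i)}
=\frac{(w-\frac yna)z-\zeta}{w-x-\frac yn(z+a+b)}.
\end{equation}
The functions $\zeta_i,a_i,b_i,\zeta,a,b$ depend only on $(x,y)$. They are holomorphic near a closed bidisc $|x|,|y|\le\epsilon$, and
\[
\zeta_i(x,0)=1+xR_i(x),\qquad a_i(x,0)=R_i(x),\qquad b_i(x,0)=c_i,\qquad b(x,0)=c.
\]

From now on $(w,\omega_1,\dots,\omega_n)$ are coordinates on $\mathbb C^*\times\mathbb C^n$, and $z:=\sum\omega_i-(n-1)/w$. Let $\VV$ be the Zariski closure of the \emph{principal branch}
\[
\omega_i=\Omega_i(w):=\tfrac1w+R_i(w),\qquad 0<|w|<\epsilon.
\]
It is irreducible, since the punctured disc is connected. The Taylor coefficients of \eqref{eq:star} at $x=y=0$ are regular functions of the coordinates. Hence \eqref{eq:star} holds at every point of $\VV$, as an identity of meromorphic functions on the bidisc. Likewise \eqref{eq:first} holds on $\VV$, with $R_i$ replaced by $\omega_i-1/w$.

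Call a sequence in $\VV$ \emph{exceptional for $i$} if $|\omega_i|/(1+|w|)\to\infty$ and none of its points satisfies both $|w|<\epsilon$ and $\omega_i=\Omega_i(w)$.

\step{Step 2: an exceptional sequence forces the $R_i$ to be equal.}
Let $d_1,\dots,d_n$ and $d$ be the denominators in \eqref{eq:star}, and take a sequence exceptional for $i$. Far along it, Rouch\'e's theorem shows that the zero set of $d_i$ in the bidisc is the graph of a holomorphic function $y(x)$, and $y(x)\to0$ uniformly.

The $i$th numerator does not vanish identically on this graph. If $|w|<\epsilon$, its value at the point $(w,0)$ of the graph is $w(\omega_i-\Omega_i(w))\ne0$. If $|w|\ge\epsilon$, it is nonzero because $\omega_i$ is large.

All indices $j$ with $R_j=R_i$ contribute the same term to \eqref{eq:star}, so these terms cannot cancel the pole. After passing to a subsequence, either $d$ or a fixed $d_j$ with $R_j\ne R_i$ therefore vanishes identically on the graph.

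In the second case, $\omega_i+a_i+b_i=\omega_j+a_j+b_j$ on the graph. So for every $x$,
\[
\omega_i-\omega_j\longrightarrow R_j(x)-R_i(x)+c_j-c_i.
\]
Thus $R_i-R_j$ is the constant $\mu_i-\mu_j$, and then $\omega_i-\omega_j=\mu_i-\mu_j$ on $\VV$. The limit relation becomes $(2-\delta)(\mu_i-\mu_j)=0$, which contradicts $R_j\ne R_i$.

So $d$ vanishes on the graph, and $n\omega_i-z\to R(x)-nR_i(x)+c-nc_i$ for every $x$. Thus $nR_i-R$ is constant, $n\omega_i-z=(n-1)/w+n\mu_i-\mu$ on $\VV$, and
\begin{equation}\label{eq:limit}
\frac{n-1}{w}\longrightarrow c+(2-\delta n)\mu-(2-\delta)n\mu_i.
\end{equation}
In particular, $1/w$ is bounded along the sequence.

Let $I$ be the set of $j$ for which $nR_j-R$ is constant. For $j\in I$, the difference $\omega_j-\omega_i$ is constant. For $j\notin I$, the argument just given shows that no subsequence is exceptional for $j$, so $\omega_j=O(1+|w|)=o(\omega_i)$. Since $\sum_j\omega_j=n\omega_i+O(1)$, we must have $|I|=n$. The sequence is then eventually exceptional for every $j$, so \eqref{eq:limit} holds with any $j$ in place of $i$. Hence all $\mu_j$ are equal, and $R_j=R/n$ for all $j$.

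\step{Step 3: the structure of $\VV$ when there is no exceptional sequence.}
It remains to derive a contradiction from the absence of exceptional sequences. In that case there is a constant $C$ such that, at each point of $\VV$ and for each $i$,
\begin{equation}\label{eq:bound}
|\omega_i|\le C(1+|w|),\qquad\text{or}\qquad |w|<\epsilon\ \text{ and }\ \omega_i=\Omega_i(w).
\end{equation}
The fibers of $\VV$ over $w$ are bounded, hence finite. So $\VV$ is an irreducible curve, and analytic continuation in $w$ permutes its branches transitively.

Consider a branch over a small sector at $w=0$. By \eqref{eq:bound}, each $\omega_i$ is either bounded or identically $\Omega_i$. Suppose that $k$ of them are bounded. Multiplying \eqref{eq:first} by $w^2$ and letting $w\to0$ gives $-(n-1)k+nk-k^2=0$, so $k\le1$. Every branch thus differs from the principal one in at most one coordinate. By transitivity, any two branches differ in at most one coordinate. Consequently all branches agree outside a single coordinate, say $\omega_1$.

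For $j\ge2$, the function $R_j$ is therefore single-valued and algebraic, hence rational. By \eqref{eq:bound} it has no finite pole and grows at most linearly. So
\[
R_j(w)=\mu_j+v_jw,\qquad j\ge2.
\]
By hypothesis, $v_j>0$ for some $j\ge2$.

\step{Step 4: the contradiction at $w=\infty$.}
Follow a branch as $w\to+\infty$. By \eqref{eq:bound} and the Puiseux expansion, $t_i:=\omega_i/w$ has a finite limit $\gamma_i$, and $\gamma_j=v_j$ for $j\ge2$. Let $\bar\gamma$ be the average of the $\gamma_i$. Dividing \eqref{eq:star} by $w$ gives, for small $y$,
\[
\sum_i\frac{\gamma_i}{1-y\gamma_i}=\frac{n\bar\gamma}{1-y\bar\gamma}.
\]
Comparing residues shows that all $\gamma_i$ equal one number $v>0$.

By \eqref{eq:first}, $\sum_{i<j}(\omega_i-\omega_j)^2=O(w)$. Since $\omega_i-\omega_j$ is constant for $i,j\ge2$, all these differences are $O(w^{1/2})$. Put $\bar t=z/(nw)=\frac1n\sum t_i+O(w^{-2})$. Then $t_i-\bar t=O(w^{-1/2})$, and the bounded algebraic function $w\sum(t_i-\bar t)^2$ has a limit $\beta$.

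With $f(t)=t/(1-yt)$, the $i$th term of \eqref{eq:star} and the right side of \eqref{eq:star} equal, respectively,
\[
wf(t_i)+\frac{v(x+yb_i+y^2va_i)}{(1-yv)^2}+o(1),\qquad
nwf(\bar t)+\frac{v(nx+yb+y^2va)}{(1-yv)^2}+o(1).
\]
By Taylor's formula, $w\bigl(\sum f(t_i)-nf(\bar t)\bigr)\to y\beta/(1-yv)^3$. Hence
\[
b-\sum_ib_i=\frac{\beta/v}{1-yv},
\]
and $y=0$ shows that $\beta/v=c'$. Recall that $b=R_D(ya/n)$ and $b_i=R_{D_i}(ya_i)$. Comparing coefficients of $y$ gives
\begin{equation}\label{eq:linear}
\sum_i\alpha_iR_i=c'v>0,\qquad\text{where }\ \alpha_i=\tfrac1n\Var(D)-\delta\sum_{j\ne i}v_j.
\end{equation}
Here $\alpha_2=\dots=\alpha_n$. The relation \eqref{eq:linear} persists on $\VV$, and letting $w\to\infty$ gives $\alpha_1+(n-1)\alpha_2=0$. Its derivative at $0$ gives $\alpha_1v_1+(n-1)\alpha_2v=0$. So either $\alpha_1=0$, or $v_1=v$ and hence $\alpha_1=\alpha_2$. In both cases all $\alpha_i$ vanish, which contradicts \eqref{eq:linear}.
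\end{proof}

\section{Characterization of the semicircle law}\label{sec:converse}

We now prove Theorem \ref{thm:converse}. The ``if'' part is \cite[Theorem 1.3]{EHH} after rescaling. Suppose that the elements $M_k=M(U_k)$ are free. We keep the notation $Y_i,R_i,\mu_i,\mu$ of Section \ref{sec:lukacs}.

For $U=[u_{ij}]$ we have $Q(U)Q(U)^*=\sum u_{ij}\bar u_{lh}X_iX_jX_hX_l$. Since the $U_k$ form an orthonormal basis,
\begin{equation}\label{eq:complete}
\sum_{k\ge1}(U_k)_{ij}\overline{(U_k)_{lh}}=n\delta_{il}\delta_{jh}-\delta_{ij}\delta_{lh}.
\end{equation}
Thus $D:=\sum_{k\ge1}M_k$, which is free from $F$, satisfies \eqref{eq:D} with $\delta=1$:
\begin{equation}\label{eq:total}
n\sum_iX_iFX_i-F^2=F^{\frac12}DF^{\frac12}.
\end{equation}
Under (a), the diagonal $U_k$ form an orthonormal basis of the diagonal matrices and include $U_0$. In the same way, the sum of the $M_k$ over the other $n-1$ of them satisfies \eqref{eq:D} with $\delta=0$.

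\step{Step 1: at least two $Y_i$ are non-scalar.}
If all $Y_i$ are scalar, then $D$ is scalar by \eqref{eq:total}. Variances of free elements add, so every $M_k$ is scalar. But a non-diagonal unitary $U$ has nonzero off-diagonal entries in at least two columns. Hence $Q(U)Q(U)^*$ has a nonzero component among the reduced words of length four, a contradiction.

Suppose next that $Y_1$ is the only non-scalar one, so that $F\in\vN(X_1)$. Put
\[
\sigma^2=\sum_{j\ge2}\Var(X_j)<\mu,\qquad V=\sum_{j\ge2}\varphi(X_j)\mathring X_j,\qquad W=\sum_{j\ge2}\mathring X_j\mathring F\mathring X_j\ne0.
\]
Then $\sum_iX_iFX_i=F^2-\sigma^2F+\mu\sigma^2+K$, where $K=W+V\mathring F+\mathring FV$. Taking the conditional expectation of \eqref{eq:total} onto $\vN(F)$ gives
\[
(n-1)F^2-(\varphi(D)+n\sigma^2)F+n\mu\sigma^2=0,\qquad\text{and hence}\qquad nK=F^{\frac12}\mathring DF^{\frac12}.
\]
Choose a self-adjoint $f\in\vN(F)$ with $\varphi(f)=1$ and $\varphi(fF)=0$. The first relation gives $\varphi(fF^2)=-\frac n{n-1}\mu\sigma^2>-2\mu^2$. The second relation and \eqref{eq:coarse} give $\varphi(fKfK)=0$. However, applying \eqref{eq:coarse} to the definition of $K$ gives
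\[
\varphi(fKfK)=\|W\|_2^2+2\|V\|_2^2\bigl(\varphi(fF^2)+2\mu^2\bigr)>0.
\]

Theorem \ref{thm:lukacs} therefore applies, under either (a) or (b). After rescaling, every $Y_i$ has law $\MP(\lambda,1)$. Since $F\sim\MP(n\lambda,1)$ is injective, $\lambda\ge1/n$.

\step{Step 2: the $X_i$ are symmetric.}
For small real $w$, put $\theta_i(w)=\varphi(e(wY_i)X_i)\in\mathbb R$. The expansion \eqref{eq:sum} gives
\[
\varphi\bigl(e(wF)X_iY_jX_i\bigr)=\mu_jR_i+\theta_i^2(R_j-\mu_j),\qquad i\ne j.
\]
Multiply \eqref{eq:total} by $e(wF)$ and take the trace. Since $R_i=\lambda/(1-w)$ for all $i$, we find that $(R_1-\lambda)\sum_i\theta_i^2$ is a constant multiple of $R_1$. The value at $w=0$ shows that the constant is zero. So every $\theta_i$ vanishes, which means that $\varphi\bigl(X_i(\omega-X_i^2)^{-1}\bigr)=0$ for large $\omega$. All odd moments of $X_i$ therefore vanish.

\step{Step 3: $\lambda=1$.}
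The first monic orthogonal polynomials of $X_i$ are
\[
p_1=x,\qquad p_2=x^2-\lambda,\qquad p_3=xp_2-p_1,\qquad p_4=p_2^2-p_2-\lambda,
\]
with squared norms $\lambda,\lambda,\lambda^2,\lambda^2$. For a string $\mathbf i$ of at most four indices, let $W_{\mathbf i}$ be the reduced word obtained by replacing each maximal run of $r$ equal indices $i$ by $p_r(X_i)$. These words are mutually orthogonal. The number $\|W_{ijhl}\|_2^2$ equals $\lambda^2$ if $i=j$ and $h=l$, equals $\lambda^4$ if $i\ne j\ne h\ne l$, and equals $\lambda^3$ otherwise. Moreover,
\[
W_{ij}W_{hl}=W_{ijhl}+\delta_{jh}X_iX_l\cdot\begin{cases}1,&j\in\{i,l\},\\ \lambda,&j\notin\{i,l\}.\end{cases}
\]

Fix $k\ge1$, and write $U_k=[u_{ij}]$ and $s=\sum|u_{ii}|^2$. Since $U_k$ is traceless, $Q(U_k)=\sum u_{ij}W_{ij}$. The centered element $P_k:=F^{1/2}\mathring M_kF^{1/2}=Q(U_k)Q(U_k)^*-\varphi(M_k)F$ is therefore
\[
P_k=\sum_{i,j,h,l}u_{ij}\bar u_{lh}W_{ijhl}+(1-\lambda)\Bigl[\sum_{i\ne l}(u_{ii}\bar u_{li}+u_{il}\bar u_{ll})W_{il}+\sum_i\Bigl(|u_{ii}|^2-\frac sn\Bigr)W_{ii}\Bigr].
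\]
By \eqref{eq:complete}, $\sum_kP_k=n\sum_{i,j}W_{ijji}-\sum_{i,j}W_{iijj}$, and so
\begin{equation}\label{eq:normsum}
\Bigl\|\sum_kP_k\Bigr\|_2^2=n^2(n-1)\lambda^2(1+n\lambda).
\end{equation}

To compute $\|P_k\|_2^2$, introduce the nonnegative numbers
\begin{align*}
g&=\sum_i|u_{ii}|^2(1-|u_{ii}|^2),&\chi&=\sum_i\Bigl(|u_{ii}|^2-\frac sn\Bigr)^2,\\
\beta&=\sum_{j\ne h}(1-|u_{jj}|^2)(1-|u_{hh}|^2),&\xi&=\sum_{i\ne l}|u_{ii}\bar u_{li}+u_{il}\bar u_{ll}|^2.
\end{align*}
They satisfy $s(n-s)=n(g+\chi)$ and $\xi\le4g$. We obtain
\begin{align*}
\|P_k\|_2^2&=\lambda^2s^2+\lambda^4\beta+\lambda^3(n^2-s^2-\beta)+(1-\lambda)^2(\lambda^2\xi+\lambda\chi)\\
&=\lambda^3n^2+\lambda^2(1-\lambda)(ns-\Delta_k),
\end{align*}
where
\[
\Delta_k=\lambda\beta+n(g+\chi)-(1-\lambda)\Bigl(\xi+\frac\chi\lambda\Bigr).
\]
By \eqref{eq:complete}, the values of $s$ for $k\ge1$ add up to $n(n-1)$. Hence $\sum_k\|P_k\|_2^2$ equals the right side of \eqref{eq:normsum} minus $\lambda^2(1-\lambda)\sum_k\Delta_k$. Freeness of $M_0,\dots,M_{n^2-1}$ makes the $P_k$ orthogonal, so
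\[
(1-\lambda)\sum_k\Delta_k=0.
\]

Finally, $\Delta_k\ge\lambda\beta$. This is clear for $\lambda\ge1$. For $1/n\le\lambda<1$ it follows from $(1-\lambda)/\lambda\le n$ and $4(1-\lambda)\le4(1-1/n)\le n$. Since $\beta>0$ whenever $U_k$ is not diagonal, $\sum_k\Delta_k>0$, and thus $\lambda=1$. A symmetric element whose square has law $\MP(1,1)$ is standard semicircular. This proves Theorems \ref{thm:converse} and \ref{thm:pauli}. \qed

\end{document}
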